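\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}

\title{Storage Constrained Private Information Retrieval\\
-- A Short Proof by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user fetches one of $K$ messages from $N$ databases, and no database may learn which one. Abdul-Wahid, Almoualem, Kumar and Tandon studied databases that can each hold only a fraction $\mu$ of the data. They showed that the download cost $1+\frac1t+\cdots+\frac1{t^{K-1}}$ is achievable at $\mu=t/N$ for $t=1,\ldots,N$, as is the lower convex hull of these points.

We give a short, self-contained proof of their theorem, with zero error and a fixed number of downloaded bits. The simplest earlier proofs run independent copies of a full storage scheme on groups of databases and then apply memory sharing. Here one protocol is run once. Each database receives a uniformly distributed point $q$, which does not depend on $\mu$ or on the placement. It answers with polynomials that vanish at $q$, so one coefficient of each need not be sent. The user decodes by interpolating twice.
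\end{abstract}

\section{Introduction}

The PIR problem goes back to Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}. A user sends one query to each of $N$ non-colluding databases and rebuilds the desired message from the answers, while each query on its own says nothing about which message is desired. For long messages, the usual measure of efficiency is the download cost, the number of bits downloaded per message bit. When every database holds all $K$ messages, Shah, Rashmi and Ramchandran \cite{SRR} obtained the cost $N/(N-1)$, and Sun and Jafar \cite{SJ} found the optimum, $1+1/N+\cdots+1/N^{K-1}$.

Abdul-Wahid, Almoualem, Kumar and Tandon \cite{AAKT} extended the Sun--Jafar scheme to databases with limited storage and obtained Theorem~\ref{thm} below. They use one sub-message for each $t$-subset of the databases, and a retrieval scheme with $K$ stages. Attia, Kumar and Tandon \cite{AKT} proved that the resulting tradeoff is optimal for uncoded storage. Woolsey, Chen and Ji \cite{WCJ} showed that it suffices to run a full storage scheme on each of $N$ cyclically shifted groups of $t$ databases. Guo, Zhou and Tian \cite{GZT} stated this reduction as a general lemma, and Zhu, Yan, Tang and Miao \cite{ZYTM} reduced the message length. The full storage scheme has also been simplified. Tian, Sun and Chen \cite{TSC} gave a very short code whose answers have random length and optimal expected length. Blackburn, Etzion and Paterson \cite[Construction 3 and Section 3.5]{BEP} gave a code of the same kind, with an averaging technique that makes the download optimal in the worst case (see also \cite{SJLDC}).

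The simplest complete proof that we can assemble from this literature has four steps:
\begin{enumerate}
\item[(i)] construct the variable-length code for $t$ replicated databases \cite{TSC,BEP};
\item[(ii)] average shifted copies of it to fix the download \cite{BEP};
\item[(iii)] run it with independent keys on $N$ groups of databases, and check that privacy survives the composition \cite{WCJ,GZT};
\item[(iv)] combine two of the resulting schemes by memory sharing \cite{AAKT}.
\end{enumerate}

\textbf{Summary of Contribution and Insights--} We prove the theorem without averaging or composing schemes. Database $n$ receives the single point $q=u+a_ne_\theta$. Here $u$ is a uniformly random vector over a finite field, $a_n$ is a fixed label, and $\theta$ is the desired index. Pieces of the $K$ messages are read as polynomials $P_1,\ldots,P_K$, and the database returns
\begin{equation}\label{eq:answer}
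A_q(x)=\sum_{k=1}^{K}(x_k-q_k)\,P_k(x,q_k).
\end{equation}
This formula has fixed length and replaces steps (i) and (ii). Its main property is that the answers of \emph{any} $t$ databases can be decoded together. One key therefore serves all groups, the composition in step (iii) disappears, and privacy is just the fact that $q$ is uniform. For storage, we write the blocks of the data in a periodic list and cut the list into $N$ equal parts. This treats every rational $\mu$ alike and replaces step (iv).

Several ingredients are borrowed. Queries that differ only in the desired coordinate, and the use of interpolation in PIR, go back to \cite{CGKS}. Formula \eqref{eq:answer} is, to our knowledge, new, but it is modeled on the codes of \cite{TSC,BEP}, which are the closest earlier work. The factor $x_k-q_k$ plays the part of their dummy zero symbol, and the monomials in $x$ play the part of the averaged copies. The placement is McNaughton's wrap-around rule from scheduling \cite{McN}. It is a variant of the cyclic placement of \cite{WCJ}, where blocks stored $\lfloor\mu N\rfloor$ or $\lceil\mu N\rceil$ times are also considered.

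\section{Storage Constrained PIR: The Model}

We use the model of \cite{AAKT}. The messages $W_1,\ldots,W_K$ are independent uniform strings of $L$ bits. Database $n$, written $DB_n$, stores a publicly known function $Z_n$ of the messages, subject to
\begin{equation}\label{eq:storage}
H(Z_n)\le \mu KL,\qquad \text{where } 1/N\le\mu\le1 .
\end{equation}
To retrieve $W_\theta$, the user draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ independently of the messages. The answer $A_n^{[\theta]}$ of $DB_n$ is a function of $Q_n^{[\theta]}$ and $Z_n$. We require exact decoding,
\begin{equation}\label{eq:correct}
H\bigl(W_\theta\mid A_1^{[\theta]},\ldots,A_N^{[\theta]},Q_1^{[\theta]},\ldots,Q_N^{[\theta]}\bigr)=0,
\end{equation}
although \cite{AAKT} allows $o(L)$ on the right. Privacy means that, for every $n$,
\begin{equation}\label{eq:privacy}
\text{the law of }\bigl(Q_n^{[\theta]},A_n^{[\theta]},W_1,\ldots,W_K,Z_1,\ldots,Z_N\bigr)\text{ does not depend on }\theta .
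\end{equation}
A scheme whose answers total $D$ bits has download cost $D/L$. Let $D^*(\mu)$ be the infimum of this cost over all $L$ and all schemes satisfying \eqref{eq:storage}--\eqref{eq:privacy}.

The only tool we need is the uniqueness of polynomial interpolation.

\begin{lemma}\label{lem}
Let $P$ be a polynomial in several variables over a field, of degree less than $t$ in the variable $v$. Then $P$ is determined by its restrictions to any $t$ distinct values of $v$.
\end{lemma}

\textit{Proof of Lemma \ref{lem}--} Take the difference of two candidates. The coefficient of each monomial in the other variables is a polynomial in $v$ of degree less than $t$ with $t$ roots, so it is zero. \hfill$\square$

\section{Main Result and Discussions}\label{sec:main}

Put
\[
d_t=1+\frac1t+\cdots+\frac1{t^{K-1}},
\]
and let $\overline D(\mu)$ be the lower convex hull of the points $(t/N,d_t)$, $t=1,\ldots,N$.

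\begin{theorem}[Abdul-Wahid, Almoualem, Kumar and Tandon]\label{thm}
For all $N,K\ge1$ and all $\mu\in[1/N,1]$, we have $D^*(\mu)\le\overline D(\mu)$. If $\mu$ is rational, there is a scheme in which every database stores exactly $\mu KL$ bits and the user always downloads exactly $\overline D(\mu)L$ bits.
\end{theorem}

\begin{remark}\normalfont\label{rem:hull}
Each term $t^{-j}$ of $d_t$ is convex in $t$, so the hull joins consecutive points. That is, if $\mu N=s+\alpha$ with $s$ an integer and $0\le\alpha<1$, then
\begin{equation}\label{eq:hull}
\overline D(\mu)=(1-\alpha)\,d_s+\alpha\,d_{s+1}.
\end{equation}
A scheme for storage $\mu'<\mu$ is also a scheme for storage $\mu$, and $\overline D$ is continuous. Hence it is enough to prove the theorem for rational $\mu$.
\end{remark}

We describe the storage here and the retrieval in Section~\ref{sec:proof}.

\medskip
\textbf{Storage Scheme for $\mu=b/B$:} Cut each message into $B$ equal blocks. Write down the first $Nb$ terms of the periodic list
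\[
1,2,\ldots,B,\ 1,2,\ldots,B,\ \ldots
\]
Give the first $b$ terms to $DB_1$, the next $b$ to $DB_2$, and so on. A database that is given the term $j$ stores block $j$ of every message, and is called a \emph{holder} of block $j$.

Since $b\le B$, no database is given the same term twice, so each stores $bKL/B=\mu KL$ bits. The list has $Nb=sB+\alpha B$ terms. Therefore a fraction $\alpha$ of the blocks have $s+1$ holders, and the rest have $s\ge1$ holders.

\medskip
The following example illustrates the retrieval. The proof does not depend on it.

\begin{example}[$N=3$ databases, $K=2$ messages]\normalfont\label{ex}
For $\mu=2/3$, the list is $1,2\mid3,1\mid2,3$, and each block has two holders. Work over $\F_4$, with distinct labels $a_1,a_2,a_3$ and blocks of four symbols. Read a block of $W_1$ as two polynomials $f_0,f_1$ of degree at most one, and the same block of $W_2$ as $g_0,g_1$. On the query $(q_1,q_2)$, a holder forms
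\[
(x_1-q_1)\bigl(f_0(q_1)+f_1(q_1)x_2\bigr)+(x_2-q_2)\bigl(g_0(q_2)+g_1(q_2)x_1\bigr)
\]
and sends the coefficients of $x_1$, $x_2$ and $x_1x_2$:
\[
c_1=f_0(q_1)-q_2g_1(q_2),\qquad c_2=g_0(q_2)-q_1f_1(q_1),\qquad c_3=f_1(q_1)+g_1(q_2).
\]
To retrieve $W_1$, the user draws $u_1,u_2$ at random and sends $(u_1+a_n,u_2)$ to $DB_n$. Then
\[
c_2+q_1c_3=g_0(u_2)+q_1g_1(u_2).
\]
The two holders have different values of $q_1$, so the user learns $g_1(u_2)$. Now $c_1$ and $c_3$ give $f_0$ and $f_1$ at two points, and hence the whole block. The cost is $6/4=d_2$.

For $\mu=1/2$, the list is $1\mid2\mid1$, and the queries are the same. Block 1 is retrieved as above, and $DB_2$ sends block 2 of both messages. The cost is $\frac12\cdot\frac32+\frac12\cdot2=\frac74=\overline D(1/2)$.
\end{example}

\section{Proof of Theorem 1 (Polynomial PIR Scheme)}\label{sec:proof}

Let $\mu=b/B$, and store the data as in Section~\ref{sec:main}. Fix a finite field $\F$ of characteristic two with distinct elements $a_1,\ldots,a_N$, and read the messages as strings of symbols of $\F$. Choose $L$ so that the number of symbols in a block is a multiple of $(t-1)t^K$ for each number of holders $t\ge2$ that occurs.

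\medskip
\noindent\textbf{Queries}: The user draws $u$ uniformly from $\F^K$, independently of the messages, and sends
\[
Q_n^{[\theta]}=u+a_ne_\theta
\]
to $DB_n$, where $e_\theta$ is the $\theta$-th unit vector. For every $\theta$, this query is uniform on $\F^K$ and independent of the messages. The stored contents and the answer of $DB_n$ are fixed functions of the messages and this query, so \eqref{eq:privacy} holds.

\medskip
\noindent\textbf{Answers}: Consider a block with $t$ holders. If $t=1$, the holder sends this block of all $K$ messages, at cost $K=d_1$.

If $t\ge2$, cut the block into packets of $(t-1)t^K$ symbols, and treat each packet as follows. Let $x=(x_1,\ldots,x_K)$ and $y$ be variables. Read the packet of $W_k$ as the coefficients of a polynomial $P_k(x,y)$ that has degree less than $t-1$ in $x_k$ and less than $t$ in each of the other $K$ variables. A holder with query $q$ forms
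\[
A_q(x)=\sum_{k=1}^{K}(x_k-q_k)\,P_k(x,q_k).
\]
This polynomial has degree less than $t$ in each $x_k$, so it has $t^K$ coefficients. The holder sends all of them except the constant term, which the user recovers from $A_q(q)=0$.

\medskip
\noindent\textbf{Decoding}: The query of $DB_n$ has $q_k=u_k$ for $k\ne\theta$, and its $\theta$-th coordinate is $y_n=u_\theta+a_n$. The values $y_n$ are distinct. From each of the $t$ holders $DB_n$, the user thus knows
\begin{equation}\label{eq:split}
V(x)+(x_\theta-y_n)\,P_\theta(x,y_n),\qquad\text{where}\quad V(x)=\sum_{k\ne\theta}(x_k-u_k)\,P_k(x,u_k)
\end{equation}
is the same for all holders. Setting $x_\theta=y_n$ in \eqref{eq:split} gives $V$ at $t$ distinct values of $x_\theta$. Since $V$ has degree less than $t$ in $x_\theta$, Lemma~\ref{lem} determines $V$. Subtracting $V$ and dividing by $x_\theta-y_n$ then gives $P_\theta$ at $t$ distinct values of $y$, and Lemma~\ref{lem} determines $P_\theta$. Every packet of $W_\theta$ is recovered in this way, so \eqref{eq:correct} holds.

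\medskip
\noindent\textbf{Download cost}: For each packet of $(t-1)t^K$ symbols, each of the $t$ holders sends $t^K-1$ symbols. A block with $t\ge2$ holders therefore has cost
\[
\frac{t\,(t^K-1)}{(t-1)\,t^K}=\frac{1-t^{-K}}{1-t^{-1}}=d_t .
\]
A fraction $\alpha$ of the blocks have $s+1$ holders and the rest have $s$. Hence $D/L=(1-\alpha)d_s+\alpha d_{s+1}$, which equals $\overline D(\mu)$ by \eqref{eq:hull}. With Remark~\ref{rem:hull}, this proves Theorem~\ref{thm}. \hfill$\square$

\begin{remark}[Why one key suffices]\normalfont
In the codes of \cite{TSC,BEP}, the holders of a block fill $t$ fixed roles, and the queries for two roles differ exactly in coordinate $\theta$. For $\mu=2/3$ in Example~\ref{ex}, the three pairs of holders form a triangle, so some database must fill both roles. If the three runs shared a key, that database could read $\theta$ from its two queries. In \eqref{eq:answer}, the role of $DB_n$ is its label $a_n$ in every block, and any $t$ distinct labels work together.
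\end{remark}

\begin{remark}[Extent of the simplification]\normalfont
The route (i)--(iv) is already short, and our gain is in the number of constructions that must be built and combined. At $\mu=1$ alone, steps (iii) and (iv) are absent, and we claim no advantage over \cite{BEP}. If only the expected download is counted, step (ii) can be skipped, and the gain is confined to steps (iii) and (iv). The price is arithmetic in a field with at least $N$ elements in place of XOR, and longer messages than in \cite{WCJ,ZYTM}.
\end{remark}

\section{Conclusion}

We have derived the storage--download tradeoff of \cite{AAKT} from one random vector, one answer formula and two interpolations. The argument gives slightly more than the theorem. Each query consists of $K$ field elements for every $\mu$, and the user can send it without knowing where the blocks are stored. Also, if a block encoded with parameter $t$ is kept by more than $t$ databases, then any $t$ of their answers suffice. This recovers the achievability of the robust PIR capacity \cite{SJrobust} for non-colluding databases. A natural next question is whether \eqref{eq:answer} has an equally short analogue for colluding databases.

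\begin{thebibliography}{99}

\bibitem{CGKS} B. Chor, O. Goldreich, E. Kushilevitz and M. Sudan. Private information retrieval. \emph{Journal of the ACM}, 45(6):965--981, 1998.

\bibitem{SRR} N. B. Shah, K. V. Rashmi and K. Ramchandran. One extra bit of download ensures perfectly private information retrieval. In \emph{Proc. IEEE ISIT}, 2014.

\bibitem{SJ} H. Sun and S. A. Jafar. The capacity of private information retrieval. arXiv:1602.09134, 2016.

\bibitem{AAKT} M. Abdul-Wahid, F. Almoualem, D. Kumar and R. Tandon. Private information retrieval from storage constrained databases -- coded caching meets PIR. arXiv:1711.05244, 2017.

\bibitem{AKT} M. A. Attia, D. Kumar and R. Tandon. The capacity of private information retrieval from uncoded storage constrained databases. arXiv:1805.04104, 2018.

\bibitem{WCJ} N. Woolsey, R.-R. Chen and M. Ji. A new design of private information retrieval for storage constrained databases. arXiv:1901.07490, 2019.

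\bibitem{GZT} T. Guo, R. Zhou and C. Tian. New results on the storage-retrieval tradeoff in private information retrieval systems. arXiv:2008.00960, 2020.

\bibitem{ZYTM} J. Zhu, Q. Yan, X. Tang and Y. Miao. Capacity-achieving private information retrieval schemes from uncoded storage constrained servers with low sub-packetization. arXiv:2102.08058, 2021.

\bibitem{TSC} C. Tian, H. Sun and J. Chen. Capacity-achieving private information retrieval codes with optimal message size and upload cost. arXiv:1808.07536, 2018.

\bibitem{BEP} S. R. Blackburn, T. Etzion and M. B. Paterson. PIR schemes with small download complexity and low storage requirements. arXiv:1609.07027, 2016.

\bibitem{SJLDC} H. Sun and S. A. Jafar. On the capacity of locally decodable codes. arXiv:1812.05566, 2018.

\bibitem{McN} R. McNaughton. Scheduling with deadlines and loss functions. \emph{Management Science}, 6(1):1--12, 1959.

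\bibitem{SJrobust} H. Sun and S. A. Jafar. The capacity of robust private information retrieval with colluding databases. arXiv:1605.00635, 2016.

\end{thebibliography}

\end{document}
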